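\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[The extension theorem for Sylvester rank functions]
{A short proof of the extension theorem for Sylvester rank functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li proved that a Sylvester rank function on the finitely presented modules over a unital ring has a unique continuous and additive extension to all pairs of modules $N\subseteq M$, or equivalently to all module maps. We give a short and elementary proof. The extension is defined by one formula, in terms of finitely presented modules mapping to $M$. This formula is visibly monotone under maps and, for finitely generated $N$, compatible with direct limits. Additivity is then obtained as the limit of a telescoping sum.
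\end{abstract}

\maketitle

\section{Introduction} \label{S-introduction}

A Sylvester rank function measures finitely presented modules over a unital ring $R$ in the way that dimension measures vector spaces. These functions go back to the work of Malcolmson \cite{Malcolmson} and Schofield \cite{Schofield} on homomorphisms to division rings and simple artinian rings. They have since been applied to the direct finiteness of group rings \cite{AOP} and to the Atiyah and L\"uck approximation conjectures \cite{JZ}.

A Sylvester rank function $d$ need not be additive on short exact sequences. Li \cite{Li} showed that additivity is restored, for arbitrary modules, once a submodule is measured relative to the module containing it. He proved that $d$ extends uniquely to a function $\dim(N|M)$ of pairs $N\subseteq M$ subject to natural axioms, and that
$$\dim(M_2|M_3)=\dim(M_1|M_3)+\dim(M_2/M_1|M_3/M_1)$$
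whenever $M_1\subseteq M_2\subseteq M_3$. Li applied this to ring epimorphisms and universal localization. It is also a basic tool in the work of Jiang and Li on amenable extensions \cite{JL} and of Bai and Liang on mean weak length \cite{BL}.

The proof in \cite{Li} occupies the eighteen statements numbered 3.5 to 3.22 there. It extends $d$ in four stages, beginning with a form of Schanuel's lemma. It then reaches additivity through a sequence of special cases, with submodularity and monotonicity under maps as intermediate results. Uniqueness is quoted from Li and Liang \cite[Lemma 7.7]{LL}. This is the only complete proof that we know of in the literature.

A second route is suggested by an announcement of Virili \cite{Virili}, of which we have seen only the abstract. It states that $d$ extends to a length function on a category of functors, where difficult results on rank functions become easy. Such a route requires an additive function on the abelian category of finitely presented functors, a theorem extending it to all functors, and a translation back to pairs of modules. Extension theorems of the required kind are due to Crawley-Boevey \cite{CB} for integer values; see \cite[Theorem 2.6]{Twisted} for the general case.

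In this note we prove Li's theorem directly from the formula
\begin{equation} \label{E-formula}
\dim(N|M)=\sup_{A}\ \inf_{(P,B,f)}\big(d(P)-d(P/B)\big).
\end{equation}
Here $A$ runs over the finitely generated submodules of $N$, and $(P,B,f)$ over the triples consisting of a finitely presented module $P$, a finitely generated submodule $B\subseteq P$, and a map $f\colon P\to M$ with $A\subseteq f(B)$. The point is that $f$ is an arbitrary map. No presentation is chosen, so there is no independence of choices to check, and monotonicity under maps holds by definition. The infimum commutes with direct limits because $P$ is finitely presented. We therefore have continuity first and deduce additivity from it, which reverses the order of \cite{Li}. One exact sequence is needed, to evaluate the infimum when $M$ is finitely presented. The proof uses nothing beyond two textbook facts on direct limits.

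The theorems below are Li's, and only the argument is offered as new. Several of its ingredients have precedents. An infimum followed by a supremum is the pattern of both \cite{CB} and \cite{Li}. An infimum over finitely presented modules mapping \emph{onto} a finitely generated module occurs in \cite[Lemma 3.8]{Li}, and our exact sequence, the usual one for a pushout, resembles that in \cite[Lemma 3.10]{Li}. In matrix form, $d(P)-d(P/B)$ is the valuation on positive primitive formulas used by Liu and Zhang \cite[Section 4]{LZ}, who prove the matrix counterpart of our inequality \eqref{E-pushout}; see Remark~\ref{R-matrix}.

Section~\ref{S-rank} fixes the terminology. Section~\ref{S-bivariant} contains the whole proof of existence, uniqueness and additivity. In Section~\ref{S-limit} we deduce Li's general continuity result for direct limits, and in Section~\ref{S-map} we give the version of the theorem for maps.

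Throughout, $R$ is a unital ring, modules are left $R$-modules, and maps are $R$-linear. In contrast to \cite{Li}, maps are written on the left of their arguments.

\section{Sylvester Rank Functions} \label{S-rank}

\begin{definition} \label{D-module}
A {\it Sylvester module rank function} for $R$ assigns a number $d(P)\in[0,\infty)$ to each finitely presented module $P$ in such a way that
\begin{enumerate}[(S1)]
\item $d(0)=0$ and $d(R)=1$;
\item $d(P_1\oplus P_2)=d(P_1)+d(P_2)$;
\item $d(P_3)\le d(P_2)\le d(P_1)+d(P_3)$ whenever $P_1\to P_2\to P_3\to 0$ is an exact sequence of finitely presented modules.
\end{enumerate}
\end{definition}

Taking $P_1=0$ in (S3) shows that $d$ is an isomorphism invariant. If $B$ is a finitely generated submodule of a finitely presented module $P$, then $P/B$ is finitely presented, and an exact sequence $R^n\to P\to P/B\to 0$ gives
\begin{equation} \label{E-quotient}
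d(P/B)\le d(P).
\end{equation}

For a direct system $(M_j)_{j\in J}$ over a directed set, we write $\beta_{kj}\colon M_j\to M_k$ for the transition maps and $\beta_j\colon M_j\to M_\infty$ for the maps to the direct limit. Each element of $M_\infty$ comes from some $M_j$, and each element of $\ker\beta_j$ is killed by some $\beta_{kj}$. We recall two standard facts.

\begin{lemma} \label{L-standard}
\begin{enumerate}[\rm (1)]
\item A map from a finitely presented module to $M_\infty$ factors through $\beta_j$ for all large $j$.
\item Every module is a direct limit of finitely presented modules.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), lift the images of the finitely many generators to some $M_j$, and increase $j$ until the finitely many relations hold. For (2), write the module as $R^{(X)}/K$. It is the direct limit of the modules $R^{(Y)}/L$, where $Y\subseteq X$ is finite and $L\subseteq K\cap R^{(Y)}$ is finitely generated.
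\end{proof}

\section{Bivariant Sylvester Module Rank Functions} \label{S-bivariant}

\begin{definition}[{\cite[Definition 3.1]{Li}}] \label{D-bivariant}
A {\it bivariant Sylvester module rank function} for $R$ assigns a value $\dim(N|M)\in[0,\infty]$ to each pair of modules $N\subseteq M$ so that, with $\dim(M):=\dim(M|M)$, the following hold.
\begin{enumerate}[(B1)]
\item Isomorphic pairs have the same value.
\item $\dim(0)=0$ and $\dim(R)=1$.
\item $\dim(N\oplus N'|M\oplus M')=\dim(N|M)+\dim(N'|M')$.
\item $\dim(N|M)$ is the supremum of $\dim(A|M)$ over finitely generated $A\subseteq N$.
\item If $N$ is finitely generated, then $\dim(N|M)$ is the infimum of $\dim(N|M')$ over finitely generated $M'$ with $N\subseteq M'\subseteq M$.
\item $\dim(M)=\dim(N|M)+\dim(M/N)$.
\end{enumerate}
\end{definition}

We shall prove the next two theorems, which are Theorems 3.3 and 3.4 of \cite{Li}.

\begin{theorem} \label{T-extension}
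For each Sylvester module rank function $d$ for $R$ there is exactly one bivariant Sylvester module rank function with $\dim(P)=d(P)$ for all finitely presented $P$. It is given by \eqref{E-formula}.
\end{theorem}

\begin{theorem} \label{T-additivity}
Every bivariant Sylvester module rank function satisfies
\begin{equation} \label{E-additivity}
\dim(M_2|M_3)=\dim(M_1|M_3)+\dim(M_2/M_1|M_3/M_1)
\end{equation}
for all modules $M_1\subseteq M_2\subseteq M_3$.
\end{theorem}

Fix $d$, and let $A$ be a finitely generated submodule of a module $M$. Call $(P,B,f)$ a {\it cover of $A$ in $M$} if $P$ is finitely presented, $B\subseteq P$ is finitely generated, and $f\colon P\to M$ is a map with $A\subseteq f(B)$. Put
$$\delta(A|M)=\inf\big\{d(P)-d(P/B): (P,B,f)\text{ is a cover of $A$ in $M$}\big\}.$$
There is always a cover with $P=B=R^n$, so $0\le\delta(A|M)<\infty$ by \eqref{E-quotient}.

\begin{lemma} \label{L-delta}
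The function $\delta$ has the following properties.
\begin{enumerate}[\rm (1)]
\item If $g\colon M\to M'$ is a map and $A'\subseteq g(A)$ is finitely generated, then $\delta(A'|M')\le\delta(A|M)$.
\item If $M$ is finitely presented, then $\delta(A|M)=d(M)-d(M/A)$.
\item Let $(M_j)$ be a direct system and $A_i$ a finitely generated submodule of some $M_i$, with images $A_j\subseteq M_j$ for $j\ge i$ and $A_\infty\subseteq M_\infty$. Then $\delta(A_j|M_j)$ decreases to $\delta(A_\infty|M_\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). If $(P,B,f)$ is a cover of $A$ in $M$, then $(P,B,gf)$ is a cover of $A'$ in $M'$.

(2). The cover $(M,A,\id_M)$ gives the inequality $\le$. For any cover $(P,B,f)$, consider the sequence of finitely presented modules
$$P\longrightarrow (P/B)\oplus M\longrightarrow M/f(B)\longrightarrow 0,$$
with maps $p\mapsto(p+B,f(p))$ and $(p+B,m)\mapsto m-f(p)+f(B)$. It is exact, since if $m-f(p)=f(b)$ with $b\in B$, then $(p+B,m)$ is the image of $p+b$. By (S2) and (S3),
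\begin{equation} \label{E-pushout}
d(M)-d(M/f(B))\le d(P)-d(P/B).
\end{equation}
As $A\subseteq f(B)$, we have $d(M/f(B))\le d(M/A)$ by \eqref{E-quotient}. This gives the inequality $\ge$.

(3). By (1), the net $\delta(A_j|M_j)$ is decreasing and bounded below by $\delta(A_\infty|M_\infty)$. Let $(P,B,f)$ be a cover of $A_\infty$ in $M_\infty$, and write $f=\beta_jh$ with $j\ge i$ and $h\colon P\to M_j$. For each member $a$ of a finite generating set of $A_j$, there is $b\in B$ with $a-h(b)\in\ker\beta_j$. Some $\beta_{kj}$ kills all these differences, and then $(P,B,\beta_{kj}h)$ is a cover of $A_k$ in $M_k$. Hence $\delta(A_k|M_k)\le d(P)-d(P/B)$, and (3) follows by taking the infimum over covers.
\end{proof}

From here until the end of the proof of Theorem~\ref{T-extension}, $\dim$ is the function \eqref{E-formula}. Thus $\dim(N|M)=\sup_A\delta(A|M)$ over finitely generated $A\subseteq N$. By Lemma~\ref{L-delta}(1), this supremum is an increasing limit and equals $\delta(N|M)$ when $N$ is finitely generated. For the same reason,
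\begin{equation} \label{E-monotone}
\dim(g(N)|M')\le\dim(N|M)\qquad\text{for every map }g\colon M\to M',
\end{equation}
since each finitely generated submodule of $g(N)$ is the image of a finitely generated submodule of $N$.

\begin{lemma} \label{L-additivity}
The function \eqref{E-formula} satisfies \eqref{E-additivity}.
\end{lemma}
\begin{proof}
We first show that for finitely generated submodules $A$ and $C$ of any module $M$,
\begin{equation} \label{E-finite}
\delta(A+C|M)=\delta(C|M)+\delta\big((A+C)/C\,\big|\,M/C\big).
\end{equation}
If $M$ is finitely presented, then by Lemma~\ref{L-delta}(2) the right side is
$$\big(d(M)-d(M/C)\big)+\big(d(M/C)-d(M/(A+C))\big),$$
which telescopes to the left side. In general, write $M=\varinjlim P_j$ with each $P_j$ finitely presented. Lift $A$ and $C$ to finitely generated submodules of some $P_i$, with images $A_j,C_j\subseteq P_j$ for $j\ge i$. Then $M/C=\varinjlim P_j/C_j$. The identity \eqref{E-finite} holds for $A_j,C_j\subseteq P_j$, and each of its three terms passes to the limit by Lemma~\ref{L-delta}(3).

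Now take $M=M_3$ and a finitely generated $A\subseteq M_2$, and let $C$ increase through the finitely generated submodules of $M_1$. The first two terms of \eqref{E-finite} increase to $\dim(A+M_1|M_3)$ and $\dim(M_1|M_3)$. Since $M_3/M_1=\varinjlim M_3/C$, Lemma~\ref{L-delta}(3) gives the limit of the third term, which is finite. Therefore
$$\dim(A+M_1|M_3)=\dim(M_1|M_3)+\delta\big((A+M_1)/M_1\,\big|\,M_3/M_1\big).$$
Taking the supremum over $A$ gives \eqref{E-additivity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-extension}]
{\it Existence.} Conditions (B1) and (B4) are built into \eqref{E-formula}. Lemma~\ref{L-delta}(2) gives $\dim(P)=d(P)$ for finitely presented $P$, and hence (B2). Condition (B5) is Lemma~\ref{L-delta}(3) for the system of finitely generated submodules of $M$ containing $N$. Condition (B6) is the case $M_2=M_3$ of Lemma~\ref{L-additivity}. Applying \eqref{E-monotone} to an inclusion and a projection shows that adding a direct summand to the ambient module does not change $\dim$. So Lemma~\ref{L-additivity} also gives (B3):
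\begin{align*}
\dim(N\oplus N'|M\oplus M')&=\dim(N\oplus 0|M\oplus M')+\dim\big(0\oplus N'\,\big|\,(M/N)\oplus M'\big)\\
&=\dim(N|M)+\dim(N'|M').
\end{align*}

{\it Uniqueness} (cf.\ \cite[Lemma 7.7]{LL}). Let $D$ be any bivariant Sylvester module rank function extending $d$. For a finitely generated module $M\cong R^n/K$, conditions (B1), (B6) and (B4) give
$$D(M)=n-D(K|R^n)=\inf_L\big(n-D(L|R^n)\big)=\inf_L d(R^n/L),$$
where $L$ runs over the finitely generated submodules of $K$. Thus $D(M)$ is finite and determined by $d$. Then (B6) determines $D(N|M)$ for finitely generated $M$. Next (B5) determines it for finitely generated $N$ and arbitrary $M$, and finally (B4) determines it for all pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-additivity}]
Let $D$ be a bivariant Sylvester module rank function. By Theorem~\ref{T-extension} and Lemma~\ref{L-additivity}, it is enough to check that $P\mapsto D(P)$ satisfies Definition~\ref{D-module}. Conditions (B2) and (B3) give (S1) and (S2). By (B1) and (B6), $D$ does not increase on passing to a quotient module. So $D$ is finite on finitely generated modules and satisfies the first inequality of (S3). If $I$ is the image of $P_1\to P_2$ in (S3), then $D(I|P_2)\le D(I)\le D(P_1)$ by (B5), and (B6) gives the second inequality.
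\end{proof}

The proof is now complete, and it shows that every bivariant Sylvester module rank function is of the form \eqref{E-formula}. In particular, every such function satisfies \eqref{E-monotone}, which contains \cite[Proposition 3.20]{Li}. Submodularity \cite[Proposition 3.19]{Li} follows at once.

\begin{corollary} \label{C-submodular}
For any bivariant Sylvester module rank function and any modules $N,N'\subseteq M$,
$$\dim(N+N'|M)+\dim(N\cap N'|M)\le\dim(N|M)+\dim(N'|M).$$
\end{corollary}
\begin{proof}
Put $I=N\cap N'$. By \eqref{E-additivity}, and \eqref{E-monotone} for the map $M/I\to M/N'$,
$$\dim(N+N'|M)\le\dim(N'|M)+\dim(N/I|M/I).$$
Add $\dim(I|M)$ to both sides and use \eqref{E-additivity} again.
\end{proof}

\begin{remark} \label{R-matrix}
For a $k\times m$ matrix $X$ over $R$, put $\rk X=m-d(R^m/R^kX)$. If the entries of a column $x\in M^n$ generate $A$, then
$$\dim(A|M)=\inf\big(n-\rk[X\ Y]+\rk Y\big),$$
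the infimum being over all finite systems of relations $Xx+Yy=0$ with $y$ a finite column over $M$. Indeed, such a system gives a cover in which $P$ is presented by $[X\ Y]$ and $B$ is spanned by the first $n$ generators, so that $P/B$ is presented by $Y$. Conversely, every cover takes this form after $B$ is shrunk to the span of lifts of the entries of $x$, and by \eqref{E-quotient} this does not increase $d(P)-d(P/B)$. The expression under the infimum is the valuation studied in \cite[Section 4]{LZ}.
\end{remark}

\section{Direct Limits} \label{S-limit}

Additivity allows us to relax the finite generation hypothesis in Lemma~\ref{L-delta}(3). This recovers \cite[Proposition 5.2]{Li}.

\begin{proposition} \label{P-limit}
Let $\dim$ be a bivariant Sylvester module rank function and $(M_j)$ a direct system. Let $N_i$ be a submodule of some $M_i$ with $\dim(N_i|M_i)<\infty$, and denote its images by $N_j\subseteq M_j$ for $j\ge i$ and $N_\infty\subseteq M_\infty$. Then $\dim(N_j|M_j)$ decreases to $\dim(N_\infty|M_\infty)$.
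\end{proposition}
\begin{proof}
By \eqref{E-monotone}, the net is decreasing and bounded below by $\dim(N_\infty|M_\infty)$. Given $\varepsilon>0$, use (B4) and \eqref{E-additivity} to choose a finitely generated $A_i\subseteq N_i$ with $\dim(N_i/A_i|M_i/A_i)\le\varepsilon$. By \eqref{E-monotone}, the same bound holds for the images in $M_j/A_j$ for all $j\ge i$. Thus
$$\dim(N_j|M_j)\le\delta(A_j|M_j)+\varepsilon.$$
By Lemma~\ref{L-delta}(3), the right side converges to $\delta(A_\infty|M_\infty)+\varepsilon$, which is at most $\dim(N_\infty|M_\infty)+\varepsilon$.
\end{proof}

\section{Extended Sylvester Map Rank Functions} \label{S-map}

The passage from pairs to maps is formal. We include it for completeness, following the proof of \cite[Theorem 6.2]{Li}.

\begin{definition}[{\cite[Definition 6.1]{Li}}] \label{D-map}
An {\it extended Sylvester map rank function} for $R$ assigns a value $\rk(\alpha)\in[0,\infty]$ to each map $\alpha$ of modules so that the following hold.
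\begin{enumerate}[(E1)]
\item $\rk(0)=0$ and $\rk(\id_R)=1$.
\item $\rk(\gamma\alpha)\le\min(\rk(\alpha),\rk(\gamma))$.
\item $\rk(\alpha\oplus\gamma)=\rk(\alpha)+\rk(\gamma)$.
\item For a direct system $(M_j)$ and a map $\alpha\colon M_\infty\to M$, one has $\rk(\alpha)=\lim_j\rk(\alpha\beta_j)$.
\item For a direct system $(M_j)$, a finitely generated module $M$, and compatible maps $\alpha_j\colon M\to M_j$ inducing $\alpha\colon M\to M_\infty$, one has $\rk(\alpha)=\lim_j\rk(\alpha_j)$.
\item $\rk(\id_{M'})=\rk(\alpha)+\rk(\id_{\coker\alpha})$ for every $\alpha\colon M\to M'$.
\end{enumerate}
\end{definition}

\begin{theorem} \label{T-map}
The rules
$$\rk(\alpha\colon M\to M')=\dim(\im\alpha|M'),\qquad \dim(N|M)=\rk(N\hookrightarrow M)$$
define mutually inverse correspondences between the bivariant Sylvester module rank functions and the extended Sylvester map rank functions for $R$.
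\end{theorem}
\begin{proof}
Given $\dim$, define $\rk$ by the first rule. Conditions (E1), (E3) and (E6) follow from (B2), (B3) and (B6). Condition (E2) follows from (B4) and \eqref{E-monotone}, and (E5) follows from Lemma~\ref{L-delta}(3). Condition (E4) follows from (B4), because every finitely generated submodule of $\im\alpha$ lies in some $\im(\alpha\beta_j)$. The second rule clearly returns $\dim$.

Given $\rk$, define $\dim$ by the second rule. Condition (E2) gives (B1), and (E1), (E3), (E6) give (B2), (B3), (B6). Applied to systems of finitely generated submodules, (E4) and (E5) give (B4) and (B5), the nets being monotone by (E2). Let $\rk'$ be obtained from $\dim$ by the first rule, and let $\alpha\colon M\to M'$ be a map. If $M'$ is finitely generated, then $\dim(M')<\infty$, and (E6) shows that $\rk(\alpha)$ and $\rk'(\alpha)$ both equal $\dim(M')-\dim(\coker\alpha)$. By (E5) the equality $\rk(\alpha)=\rk'(\alpha)$ extends to finitely generated $M$ and arbitrary $M'$, and by (E4) it extends to all $\alpha$.
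\end{proof}

\end{document}
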